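\documentclass[reqno]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\APL}{A_{\mathrm{PL}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fr}{Fr}
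\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Universal models for the cohomology of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of any dimension. We prove that the rational cohomology ring and the rational homotopy type of the Hilbert scheme $X^{[n]}$ are computed by universal differential graded algebras, built from $H^*(X)$ and the Chern classes of $X$. The same is true for every constructible subset of $X^{[n]}$ which is a union of isomorphism classes.

The models also record tautological classes, fundamental and Chern--Schwartz--MacPherson classes, and Hodge numbers. Taking degrees recovers Rennemo's theorem on universal polynomials and extends it beyond geometric subsets. As an application, the Betti numbers of the Hilbert scheme of points on a hypersurface of large degree are polynomials in the degree.
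\end{abstract}

\section{Results}
Fix integers $d,n\ge1$ and $r\ge0$. Throughout, $X$ ranges over connected smooth complex projective varieties of dimension $d$, and $E$ over algebraic vector bundles of rank $r$ on $X$. We put $H=H^*(X,\QQ)$, and write $E^{[n]}$ for the tautological bundle on the Hilbert scheme of points $X^{[n]}$.

Rennemo \cite{R} integrates polynomials in the Chern classes of $E^{[n]}$ against the fundamental class or the Chern--Schwartz--MacPherson class $\csm$ of a \emph{geometric} subset of $X^{[n]}$. He proves that the result is a universal polynomial in the Chern numbers of $(X,E)$. We show that the cohomology ring of the subset is itself universal, and so is its rational homotopy type.

Let $\bA$ be the variety of commutative unital algebra structures on $\CC^n$ of embedding dimension at most $d$. The group $\GL_n$ acts on it by change of basis. By an \emph{invariant set} we mean a $\GL_n$-stable constructible subset $P\subseteq\bA$, and we put
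\[
 P(X)=\{Z\in X^{[n]}\mid \cO_Z\text{ is isomorphic to a member of }P\}.
\]
The sets $P(X)$ are exactly the constructible subsets of $X^{[n]}$ which are unions of isomorphism classes. They include $X^{[n]}$ and all geometric subsets. Geometric subsets are defined by conditions on the connected components of $Z$ one at a time, while an invariant set may also relate the moduli of different components.

A representation $\rho$ of $\GL_d\times\GL_r$ turns $(T_X,E)$ into a bundle $E_\rho$ on $X$. An equivariant vector bundle on $\bA$ induces a bundle on $X^{[n]}$. A \emph{tautological class} is a fixed polynomial in the Chern classes of such induced bundles and of the bundles $E_\rho^{[n]}$. For $d\le2$ the Chern classes of $T_{X^{[n]}}$ are tautological, by \eqref{eq:tangent} below.

It remains to say what replaces a polynomial in Chern numbers. An \emph{operation} is a map $H^{\otimes k}\to H^{\otimes l}$ obtained by a fixed sequence of compositions and tensor products from the following: the unit, the cup product, the Gysin map $H\to H\otimes H$ of the diagonal, the integral $H\to\QQ$, permutations of factors, and multiplication by $c_i(T_X)$ or $c_i(E)$. A \emph{universal space of order $\le m$} is an expression
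\[
 M=\bigoplus_{k=0}^m\bigl(V_k\otimes H^{\otimes k}\bigr)^{\fS_k},
\]
where $V_k$ is a graded rational representation of the symmetric group $\fS_k$, independent of $(X,E)$. Averaging makes $M$ a direct summand of $\bigoplus V_k\otimes H^{\otimes k}$. A multilinear map between universal spaces is \emph{universal} if it is induced by a finite sum of terms $\phi\otimes o$, independent of $(X,E)$, with $\phi$ a multilinear map between the coefficient spaces $V_k$ and $o$ an operation. Universal maps are closed under composition. A universal element is a universal map from $\QQ$.

\begin{thm}
\label{mainthm}
Let $P$ be an invariant set whose members have at most $m$ points in their support. There is a universal space $M$ of order $\le m$, with finite-dimensional $V_k$, which carries a universal differential, product and unit. For every $(X,E)$ these make $M$ a differential graded algebra, and there is an isomorphism of graded rings
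\[
 H^*(M)\cong H^*(P(X),\QQ).
\]
Moreover, the following hold.
\begin{enumerate}
\item[(i)] Every tautological class is represented by a universal cocycle in $M$.
\item[(ii)] If $P$ is closed and $Q\subseteq P$ is invariant, then $a\mapsto\deg(a\cap\csm(Q(X)))$ is induced by a universal map $M\to\QQ$. So is $a\mapsto\deg(a\cap[Q(X)])$ if $Q$ is closed.
\item[(iii)] If $P$ is locally closed, the $V_k$ are direct sums of pure Hodge structures independent of $(X,E)$, the differential is a morphism of Hodge structures, and $H^*(M)\cong\gr^WH^*(P(X),\QQ)$ as Hodge structures.
\item[(iv)] Allowing infinite-dimensional $V_k$, there is a universal \emph{commutative} differential graded algebra $\wt M$ of order $\le m$ which is quasi-isomorphic to Sullivan's algebra $\APL(P(X))$ for every $(X,E)$.
\end{enumerate}
\end{thm}

Passing to numbers gives the two main theorems of \cite{R}, now for all invariant sets. This includes, for instance, the locus defined by an equality of cross ratios which is given in \cite{R} as an example of a subset that is not geometric.

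\begin{cor}
\label{cor:numbers}
Let $P$ and $m$ be as in Theorem \ref{mainthm}, and let $\tau$ be a tautological class. Then $\deg(\tau\cap\csm(P(X)))$ is a polynomial of degree at most $m$ in the Chern numbers of $(X,E)$, with coefficients independent of $(X,E)$. For closed $P$, so is $\deg(\tau\cap[P(X)])$.
\end{cor}

The Gysin map of the diagonal is adjoint to the cup product. A ring isomorphism preserving the integral and the Chern classes therefore commutes with all operations, and the case $r=0$ of the theorem gives the following.

\begin{cor}
\label{cor:determined}
Let $K$ be a field of characteristic $0$. Suppose there is an isomorphism of graded algebras $H^*(X,K)\cong H^*(X',K)$ preserving the integral and the Chern classes of the tangent bundle. Then for every $n$ and every invariant set $P$, the algebras $\APL(P(X))\otimes K$ and $\APL(P(X'))\otimes K$ are quasi-isomorphic. In particular,
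\[
 H^*(X^{[n]},K)\cong H^*(X'^{[n]},K)
\]
as graded algebras. If $K=\CC$ and the given isomorphism preserves the Hodge decomposition, then $X^{[n]}$ and $X'^{[n]}$ have the same mixed Hodge numbers.
\end{cor}

For example, this applies with $K=\QQ$ to $\PP^2\times T$ and $F\times T$, where $F$ is a fake projective plane and $T$ is any connected smooth projective variety.

Universality of tautological integrals goes back to Ellingsrud, G\"ottsche and Lehn \cite{EGL} for surfaces, and to J.~Li \cite{Li} for the virtual class on threefolds. Work after \cite{R} includes residue formulas \cite{Be}, Euler characteristics of tautological sheaves \cite{Hu}, multisingularity classes \cite{O}, and a wall-crossing formula for $d\le3$ \cite{Ne}. These results concern integrals and push-forwards.

Statements about the whole ring were known in several cases where $P(X)$ is smooth. For $X^{[n]}$ with $X$ a surface, see \cite{LS,LQW,CG,Gri}, and for $X^{[3]}$ see \cite{FG}. For configuration spaces, Fulton and MacPherson \cite{FM} gave a model in terms of $H$ and the Chern classes, which was simplified by Kriz \cite{K} and Totaro \cite{T}. For singular $X^{[n]}$, Cheah \cite{Ch} computed the virtual Hodge polynomial, and the cohomology of $(\CC^d)^{[n]}$ is known in a range of degrees \cite{HJNTY}. We know of no earlier published proof that the Betti numbers of a singular $X^{[n]}$ are in general determined by $H$ and the Chern classes.

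Two ideas in the proof are borrowed. The decomposition theorem was applied to the Hilbert--Chow morphism by G\"ottsche and Soergel \cite{GS}. Comparing an arbitrary variety locally with a universal family of zero loci is the method of Voisin's work on universally defined cycles \cite{V}. We do not use the results of \cite{R}. Our models depend on resolutions of singularities and are not explicit, and (iii) says nothing about the extensions between the graded pieces of the weight filtration.

\subsection{An application to hypersurfaces}
Since $M$ is finite-dimensional, Theorem \ref{mainthm} expresses Betti numbers through the ranks of universal matrices. We use this in Section \ref{sec:hypersurfaces} to prove the following.

\begin{prop}
\label{prop:hypersurfaces}
Let $T$ be a connected smooth projective variety of dimension $d+1$, let $L$ be very ample on $T$, and let $X_e\in|L^{\otimes e}|$ be smooth. For $P$ and $m$ as in Theorem \ref{mainthm}, each Betti number of $P(X_e)$ agrees for $e\gg0$ with a polynomial in $e$ of degree at most $m(d+1)$.
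\end{prop}

\subsection{Conventions}
Varieties are complex and reduced, and may be reducible. Hilbert schemes and fibre products of varieties are given their reduced structure. Sheaves and cohomology refer to the Euclidean topology and have rational coefficients. Permutations of graded tensor factors carry the usual signs.

\section{Preliminaries}

\subsection{Varieties over $\bA$}
The variety $\bA$ is quasi-affine, being open in the variety of all algebra structures studied in \cite{P}. Let $\Fr(X)\to X^{[n]}$ be the frame bundle of $\cO_X^{[n]}$. A point of $\Fr(X)$ is an algebra $a\in\bA$ together with a closed embedding $\Spec a\to X$. In holomorphic coordinates near its image, the embedding is a $d$-tuple of elements of $a$. Hence the surjection $\Fr(X)\to\bA$ is locally a projection $\bA\times\CC^{nd}\to\bA$. Its relative tangent bundle is the pullback of $T_X^{[n]}$.

An \emph{$\bA$-variety} is a $\GL_n$-variety $Y$ over $\bA$ which embeds equivariantly as a locally closed subvariety of $\bA\times\PP(V)$, for some representation $V$. We call $Y$ \emph{projective} if it is proper over $\bA$, and \emph{admissible} if it is also smooth. Morphisms are equivariant and over $\bA$. We put
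\[
 Y(X)=(Y\times_{\bA}\Fr(X))/\GL_n .
\]
The morphisms $Y(X)\to X^{[n]}$ and $Y\to\bA$ have the same fibres, and they agree locally up to smooth factors. So $Y\mapsto Y(X)$ preserves smoothness, density of open subsets, normal crossings and multiplicities of divisors.

An equivariant bundle on $Y$ induces a bundle on $Y(X)$, and we allow these bundles in the definition of a tautological class on $Y(X)$. If $Y$ is admissible, then $Y(X)$ is smooth and projective, and in $K$-theory
\begin{equation}
\label{eq:tangent}
 T_{Y(X)}=T_X^{[n]}+T_Y-\mathfrak{gl}_n .
\end{equation}
For $d\le2$ the Hilbert scheme is smooth, so this applies to $Y=\bA$.

Using the relative Hilbert scheme, we define in the same way a variety $Y(\cX)$ for any smooth quasi-projective family $\cX\to S$ of relative dimension $d$.

\subsection{Resolutions}
\begin{lemma}
\label{lem:hyper}
Let $\ol U$ be a projective $\bA$-variety and $U\subseteq\ol U$ a $\GL_n$-stable open subset. There is an augmented semi-simplicial $\bA$-variety $Y_\bullet\to\ol U$, with finitely many nonempty terms, such that:
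\begin{enumerate}
\item[(a)] each $Y_p$ is admissible, and the preimage of $U$ in $Y_p$ is the complement of a simple normal crossing divisor $D_p$;
\item[(b)] $Y_\bullet(X)\setminus D_\bullet(X)\to U(X)$ is of cohomological descent for every $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the semi-simplicial variety associated with a cubical hyperresolution of $\ol U$ \cite[Exp.~I, Thms.~2.6, 2.15 and 6.9]{GNPP}. The construction uses irreducible components, images, closures, fibre products and arbitrarily chosen resolutions of singularities. Components are stable because $\GL_n$ is connected, and we choose all resolutions to be equivariant and projective. We also choose them so that on each component the preimage of $\ol U\setminus U$ is either a simple normal crossing divisor or the whole component. Components of the second kind are discarded at the end, which changes nothing over $U$.

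For proper maps, cohomological descent for the constant sheaf is a condition on the fibres. It therefore passes from $U$ to $U(X)$.
\end{proof}

\subsection{The Gysin algebra}
\label{sec:gysin}
A \emph{pair} $(Y,D)$ is a smooth projective variety with a simple normal crossing divisor $D=\bigcup D_i$. A morphism of pairs $\psi:(Y',D')\to(Y,D)$ is a morphism with $\psi^{-1}(D)\subseteq D'$. Put $D_I=\bigcap_{i\in I}D_i$. The first page of the weight spectral sequence of $Y\setminus D$ is the commutative differential graded algebra
\[
 G(Y,D)=\bigoplus_I H^{*-|I|}(D_I)(-|I|).
\]
Up to signs, its differential is the sum of the Gysin maps of the inclusions $D_I\subseteq D_{I\setminus\{i\}}$. The product of the summands $I$ and $I'$ is given, again up to sign, by restriction to $D_{I\cup I'}$ and cup product if $I\cap I'=\emptyset$, and is zero otherwise.

Let $\psi$ be a morphism of pairs with $\psi^*D_i=\sum_j m_{ij}D'_j$. Then $G(\psi)$ has a component $H^*(D_I)\to H^*(D'_{I'})$ whenever $|I|=|I'|$ and the minor $\det(m_{ij})_{i\in I,j\in I'}$ is nonzero. This component is the minor times the pullback map.

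We need Morgan's theorem \cite{Mo} in the functorial form due to Cirici and Horel.

\begin{thm}[{\cite[Section 8]{CH}}]
\label{thm:formality}
The functors $(Y,D)\mapsto\APL(Y\setminus D)$ and $(Y,D)\mapsto G(Y,D)$, from pairs to commutative differential graded $\QQ$-algebras, are joined by a chain of natural quasi-isomorphisms. For $D=\emptyset$ the chain induces the identity of $H^*(Y)$.
\end{thm}

The last clause holds because the equivalence comes from a tensor splitting of the weight filtration on mixed Hodge structures, and such a splitting is the identity on a pure structure.

\section{Outline of proof}
Suppose first that $Y$ is admissible. The decomposition theorem for the map from $Y(X)$ to the symmetric power $X^{(n)}$ writes $H^*(Y(X))$ as a universal space. The splitting is a choice made separately for each $X$, so this alone says nothing about products or pullbacks.

We therefore make the choice only once, for a single family $\cX\to S$. This family has two properties. Its configuration spaces are simply connected, with cohomology generated by Chern classes in low degrees. Furthermore, after passing to an affine space bundle over $X^{(n)}$, the map $Y(X)\to X^{(n)}$ is a base change of the corresponding map for $\cX$. The first property implies that \emph{every} morphism between the summands, in the relevant degrees, is made of restrictions to diagonals, Chern classes and Gysin maps. The second carries this description over to $X$.

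A general invariant set is first replaced by an $\bA$-variety with the same cohomology, and then by the resolution of Lemma \ref{lem:hyper}. Theorem \ref{thm:formality} turns the resolution into a diagram of Gysin algebras. The diagram involves only cup products, pullbacks and Gysin maps for admissible varieties, so it is universal. The algebras $M$ and $\wt M$ are two ways of totalising it.

\section{Proof of main theorem}

\subsection{A classifying family}
For a smooth family $\cX\to S$, let $\cX^k$ be the $k$-th fibre power over $S$, and let $F_k\subseteq\cX^k$ be the complement of the diagonals. Given a bundle $\cE$ on $\cX$, a \emph{Chern monomial} on $\cX^k$ is a product of Chern classes of $T_{\cX/S}$ and $\cE$ pulled back from the factors.

Given $X$, choose an affine variety $J$ which is an affine space bundle over $X^{(n)}$ \cite{J}. Then $\wt J=J\times_{X^{(n)}}X^n$ is smooth and affine, and $\wt J/\fS_n=J$. The projection $\wt J\times X\to\wt J$ has $n$ tautological sections $x_i$. Let $I$ be the product of their ideals, and let $\Theta_a\subset\wt J\times X$ be the subscheme defined by $I^a$. It is $\fS_n$-stable and finite over $\wt J$, hence affine. Its fibre over a point with cycle $\sum m_xx$ is $\bigsqcup_x\Spec\cO_{X,x}/\fm_x^{am_x}$.

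\begin{lemma}
\label{lem:family}
There are a smooth morphism $\cX\to S$ of relative dimension $d$ between smooth quasi-projective varieties, and a bundle $\cE$ of rank $r$ on $\cX$, depending only on $d,n,r$, with the following properties.
\begin{enumerate}
\item[(a)] For $1\le k\le n$, the variety $F_k$ is connected and simply connected, and its cohomology in degrees $\le2nd$ is spanned by Chern monomials.
\item[(b)] For every $(X,E)$ there are $\fS_n$-invariant morphisms $s:\wt J\to S$ and $\iota:\Theta_2\to\cX$, with $\iota$ lying over $s$, such that $\Theta_2\to\wt J\times_S\cX$ is a closed embedding and $\iota^*\cE\cong E|_{\Theta_2}$ equivariantly.
\end{enumerate}
\end{lemma}

We prove the lemma in Section \ref{sec:family}, and now draw some consequences from (b). Put $\cB=\cX^n/\fS_n$. The sections $\iota\circ x_i$ define an equivariant morphism $\wt J\to\cX^n$, and so a morphism
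\[
 f:J\to\cB .
\]

For a partition $\lambda=(\lambda_1,\ldots,\lambda_k)$ of $n$, let $\nu_\lambda:\cX^k\to\cB$ be the finite morphism $(y_i)\mapsto\sum\lambda_iy_i$. Let $\Gamma_\lambda\subseteq\fS_k$ be the stabiliser of $\lambda$. The varieties $\cB_\lambda=\nu_\lambda(F_k)\cong F_k/\Gamma_\lambda$ stratify $\cB$. Using the analogous map $X^k\to X^{(n)}$, put $J_\lambda=J\times_{X^{(n)}}X^k$. The natural morphism
\begin{equation}
\label{eq:bc1}
 J_\lambda\to J\times_{\cB}\cX^k
\end{equation}
is proper and bijective, hence a homeomorphism. Since $\iota$ is a closed embedding relative to $\wt J$, the scheme-theoretic preimage in $J_\lambda$ of a partial diagonal of $\cX^k$ is the preimage of the same diagonal of $X^k$. It is smooth of the same codimension, so the Thom classes of diagonals pull back to Thom classes.

\begin{lemma}
\label{lem:basechange}
For every projective $\bA$-variety $Y$ there is a morphism over $J$
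\[
 J\times_{X^{(n)}}Y(X)\to J\times_{\cB}Y(\cX)
\]
which is a homeomorphism. It is natural in $Y$ and respects tautological classes.
\end{lemma}
\begin{proof}
Let $u\in\wt J$ have cycle $\sum m_xx$. The map $\iota$ embeds $\Spec\cO_{X,x}/\fm_x^{2m_x}$ in the smooth $d$-dimensional variety $\cX_{s(u)}$. By comparing lengths, the image is the subscheme defined by $\fm_{\iota(x)}^{2m_x}$. A subscheme of length $m_x$ supported at $x$ is annihilated by $\fm_x^{m_x}$. Thus $Z\mapsto\iota(Z)$ is a bijection from the subschemes of $X$ with cycle $\sum m_xx$ to those of $\cX_{s(u)}$ with cycle $\sum m_x\iota(x)$.

Over the reduced variety $\wt J\times_{X^{(n)}}X^{[n]}$, the universal subscheme is flat and lies fibrewise in $\Theta_1$. It is therefore contained in the pullback of $\Theta_1$, and $Z\mapsto\iota(Z)$ is a morphism. This morphism is $\fS_n$-invariant, so it descends to $J\times_{X^{(n)}}X^{[n]}$. It identifies the algebras $\cO_Z$ and $\cO_{\iota(Z)}$, so it lifts to the frame bundles over $\bA$ and gives the required morphism for each $Y$. That morphism is proper and bijective, hence a homeomorphism.

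Finally, $\iota^*\cE\cong E$, and the differential of $\iota$ gives $T_X\cong\iota^*T_{\cX/S}$ on $\Theta_1$. Both isomorphisms are equivariant, so the bundles $E_\rho^{[n]}$ correspond.
\end{proof}

\subsection{Morphisms between diagonal sheaves}
Put $L_\lambda=\nu_{\lambda*}\QQ_{\cX^k}$. By \eqref{eq:bc1} and proper base change,
\[
 H^*(J,f^*L_\lambda)=H^*(J_\lambda)=H^{\otimes k}.
\]

\begin{lemma}
\label{lem:morphisms}
Let $\lambda^1,\ldots,\lambda^b,\lambda$ be partitions of $n$ of lengths $k_1,\ldots,k_b,k$, where $b\ge0$. Let
\[
 \alpha:L_{\lambda^1}\otimes\cdots\otimes L_{\lambda^b}\to L_\lambda[j]
\]
be a morphism in the derived category of $\cB$. The map $H^{\otimes k_1}\otimes\cdots\otimes H^{\otimes k_b}\to H^{\otimes k}$ induced by $f^*\alpha$ is a linear combination, independent of $(X,E)$, of operations
\begin{equation}
\label{eq:basic}
 a_1\otimes\cdots\otimes a_b\mapsto\delta_*\bigl(c\cdot\epsilon_1^*a_1\cdots\epsilon_b^*a_b\bigr).
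\end{equation}
Here $\delta:X^t\to X^k$ and $\epsilon_i:X^t\to X^{k_i}$ are diagonal embeddings, and $c$ is a Chern monomial on $X^t$.
\end{lemma}
\begin{proof}
If $j>2nd$, the induced map vanishes for degree reasons. Assume $j\le2nd$, and let
\[
 C=\cX^{k_1}\times_{\cB}\cdots\times_{\cB}\cX^{k_b}\times_{\cB}\cX^k ,
\]
with its finite projection $\gamma$ to $\cX^k$. Adjunction, base change and Verdier duality on the smooth variety $\cX^k$ identify the group containing $\alpha$ with
\[
 \Hom(\gamma_*\QQ_C,\QQ_{\cX^k}[j])=H^{\mathrm{BM}}_{q}(C),\qquad q=2\dim\cX^k-j.
\]

Whether a point of $\cX^{k_1+\cdots+k_b+k}$ lies in $C$ depends only on which of its coordinates coincide. So $C$ is stratified by copies of the varieties $F_t$, whose closures are copies of $\cX^t$. On $C$, each of the $b+1$ groups of coordinates has the same underlying set. Hence each closure maps to $\cX^k$ and to the $\cX^{k_i}$ by diagonal embeddings $\delta$ and $\epsilon_i$.

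We have $H^{\mathrm{BM}}_q(F_t)=H^{j-2d(k-t)}(F_t)$. By Lemma \ref{lem:family} (a) this group is spanned by Chern monomials, and these extend to $\cX^t$. Removing open strata one at a time and using the localisation sequence, we find that $H^{\mathrm{BM}}_q(C)$ is spanned by classes $c\cap[\cX^t]$.

The morphism corresponding to such a class is the composite
\[
 L_{\lambda^1}\otimes\cdots\otimes L_{\lambda^b}\to(\nu_\lambda\delta)_*\QQ_{\cX^t}\xrightarrow{\ c\ }(\nu_\lambda\delta)_*\QQ_{\cX^t}[j-2d(k-t)]\to L_\lambda[j].
\]
The first arrow restricts along the $\epsilon_i$ and multiplies, and the last is given by the Thom class of $\delta$. Restrictions, Chern monomials and these Thom classes are all compatible with pullback to $J$. The composite therefore induces \eqref{eq:basic}.
\end{proof}

\subsection{The smooth case}
\begin{prop}
\label{prop:smooth}
For each admissible $Y$ one can choose a universal space $M_Y$, whose coefficient spaces are finite-dimensional sums of pure Hodge structures, and isomorphisms of Hodge structures $M_Y\cong H^*(Y(X))$ for all $(X,E)$, such that the following are universal:
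\begin{enumerate}
\item[(a)] cup products, tautological classes, and pullbacks along morphisms of admissible varieties;
\item[(b)] the Gysin map $H^*(D(X))\to H^{*+2}(Y(X))$ of a smooth $\GL_n$-stable divisor $D\subset Y$;
\item[(c)] the integral over $Y(X)$.
\end{enumerate}
Suppose that the algebras in the image of $Y$ have at most $m$ points in their support. Then $M_Y$ has order $\le m$, and the integral of a tautological class over $Y(X)$ is a polynomial of degree $\le m$ in Chern numbers.
\end{prop}
\begin{proof}
The variety $Y(\cX)$ is smooth, and the support morphism $\pi:Y(\cX)\to\cB$ is projective. Put $K_Y=R\pi_*\QQ$. Over each stratum $\cB_\lambda$ the map $\pi$ is a fibre bundle. Indeed, choose relative holomorphic coordinates near the $k$ points of a given cycle; translation in these coordinates gives a local trivialisation. So the cohomology sheaves of $K_Y$, and of its direct summands, are locally constant on the strata.

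By the decomposition theorem \cite{BBD,S}, the object $K_Y$ is a direct sum of shifted intersection complexes of polarisable variations of Hodge structure, in the derived category of mixed Hodge modules. By the previous paragraph, each simple summand comes from a local system on some $\cB_\lambda$. Its pullback to $F_k$ is trivial by Lemma \ref{lem:family} (a), and is then constant as a variation by the theorem of the fixed part. It is thus given by a Hodge structure $V$ with an action of $\Gamma_\lambda$. As $\nu_\lambda$ is finite with smooth source, the intersection complex is a shift of $(V\otimes L_\lambda)^{\Gamma_\lambda}$. We fix, once and for all, an isomorphism
\begin{equation}
\label{eq:decomp}
 K_Y\cong\bigoplus_\lambda(V_\lambda\otimes L_\lambda)^{\Gamma_\lambda}
\end{equation}
with graded $V_\lambda$. Here $V_\lambda=0$ unless $\cB_\lambda$ lies in the image of $\pi$.

Pull back to $J$ and take cohomology. By Lemma \ref{lem:basechange} we obtain an isomorphism of Hodge structures
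\[
 H^*(Y(X))\cong\bigoplus_\lambda\bigl(V_\lambda\otimes H^{\otimes\ell(\lambda)}\bigr)^{\Gamma_\lambda}=:M_Y ,
\]
where $\ell(\lambda)$ is the length of $\lambda$. Inducing from $\Gamma_\lambda$ to $\fS_{\ell(\lambda)}$ shows that $M_Y$ is a universal space of the stated order.

By Lemma \ref{lem:morphisms}, every morphism $K_{Y_1}\otimes\cdots\otimes K_{Y_b}\to K_Y[j]$ induces a universal map. The items in (a) and (b) come from morphisms
\[
 K_Y\otimes K_Y\to K_Y,\qquad \QQ_{\cB}\to K_Y[j],\qquad K_Y\to K_{Y'},\qquad K_D\to K_Y[2],
\]
defined by the same constructions on $Y(\cX)$. These are compatible with the base change of Lemma \ref{lem:basechange}. For the last one, note that the Thom classes of $D(\cX)$ and $D(X)$ are both induced by the Cartier divisor $D\subset Y$. This proves (a) and (b).

For (c) we may assume that $Y$ is connected. Let $\lambda$, of length $k$, be the partition formed by the lengths of the local factors of the algebra at a general point of $Y$. The image of $\pi$ lies in the closure of $\cB_\lambda$. So over $\cB_\lambda$ only the summand $\lambda$ of \eqref{eq:decomp} is nonzero. The fibres of $\pi$ over $\cB_\lambda$ are compact complex manifolds, and integration over them is a $\Gamma_\lambda$-invariant linear form $\phi$ on $V_\lambda$.

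Pullback along $J\to X^{(n)}$ is fully faithful on derived categories, so the pullback of \eqref{eq:decomp} descends to $X^{(n)}$. The part of $Y(X)$ over the stratum $\lambda$ of $X^{(n)}$ is open and dense. Every class of top degree thus comes from the compactly supported cohomology of this part, and in particular lies in the summand $\lambda$. We integrate it first over the fibres, which Lemma \ref{lem:basechange} identifies with fibres of $\pi$, preserving orientations. It follows that the integral over $Y(X)$ is
\[
 |\Gamma_\lambda|^{-1}\,\phi\otimes\textstyle\int_{X^k}
\]
on the summand $\lambda$, and is zero on the others. This proves (c).

By the case $b=0$ of Lemma \ref{lem:morphisms}, the component of a tautological class in the summand $\lambda$ is a fixed combination of elements $v\otimes\delta_*c$. Its integral is thus a fixed combination of numbers $\int_{X^t}c$ with $t\le k\le m$. Each of these is zero or a product of $t$ Chern numbers.
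\end{proof}

\subsection{Reduction from constructible sets to varieties}
\begin{lemma}
\label{lem:constructible}
For every invariant set $P$ there is an $\bA$-variety $U$ with image $P$, such that $U(X)\to P(X)$ induces an isomorphism on cohomology for every $X$.
\end{lemma}
\begin{proof}
Put $T=\ol P$. Since $\bA$ is quasi-affine, we can write
\[
 T\setminus P=\bigcup_l\{g_l=0,\ h_l\ne0\}
\]
for finitely many equivariant morphisms $g_l:T\to A_l$ and $h_l:T\to B_l$ to representations of $\GL_n$. For an integer $\kappa\ge1$, let
\[
 U=\Bigl\{(a,(w_l))\in T\times\prod_l\Hom(A_l,B_l^{\otimes\kappa})\ \Bigm|\ w_l(g_l(a))=h_l(a)^{\otimes\kappa}\text{ for all }l\Bigr\}.
\]
The projection $q:U\to T$ has image $P$, and its nonempty fibres are affine spaces. Let $j:P\to T$ be the inclusion. We claim that
\begin{equation}
\label{eq:claim}
 Rj_*\QQ_P\to Rq_*\QQ_U\quad\text{is an isomorphism for all }\kappa\gg0.
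\end{equation}
This statement is local and is unaffected by smooth factors, so it implies the lemma. We forget the group action and prove \eqref{eq:claim} for any variety $T$ with morphisms $g_l,h_l$, defining $P$ and $U$ by the formulas above.

Suppose first that $T$ is smooth and connected, that each $g_l$ and $h_l$ either vanishes identically or generates an invertible ideal, and that the union of the resulting divisors has simple normal crossings. Take $\kappa$ at least as large as the order of vanishing of every nonzero $g_l$ at every point. Near a point $o\in T$ choose coordinates $x$, centred at $o$, in which the union of the divisors is $x_1\cdots x_c=0$. Membership in $P$ then depends only on which of $x_1,\ldots,x_c$ vanish. We check \eqref{eq:claim} at $o$ by induction on $c$.

If $o\notin P$, then near $o$ the set $P$ misses $\{x_1=\cdots=x_c=0\}$. Both sides of \eqref{eq:claim} are then direct images from the complement of this locus. The complement is empty if $c=0$, and otherwise the map is an isomorphism there by induction.

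If $o\in P$, let $O$ be a small polydisc around $o$. The set $P\cap O$ is star-shaped, so it suffices to show that $q^{-1}(O)$ is contractible. In suitable holomorphic frames of $A_l$ and $B_l^{\otimes\kappa}$ over $O$, the equations of $U$ read
\[
 x^{\alpha_l}\,w_l(v_l)=x^{\kappa\beta_l}\,v'_l ,
\]
where $\alpha_l,\beta_l$ are multi-indices and $v_l,v'_l$ are constant vectors, possibly zero. Put $e_l=\kappa|\beta_l|-|\alpha_l|$ if both vectors are nonzero, and $e_l=0$ otherwise. In the first case $\alpha_l\ne0$ forces $\beta_l\ne0$, because $o\in P$. Hence $e_l\ge0$. The maps
\[
 (x,(w_l))\mapsto(tx,(t^{e_l}w_l)),\qquad 0\le t\le1,
\]
preserve $q^{-1}(O)$ and deform it into the affine space $q^{-1}(o)$. So $q^{-1}(O)$ is contractible.

For general $T$ we use induction on $\dim T$. Choose a resolution $b:T'\to T$ whose components are of the kind just treated. It is an isomorphism outside a closed subset $C$ such that $C$ and $C'=b^{-1}(C)$ have dimension less than $\dim T$. There is a distinguished triangle
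\[
 \QQ_T\to Rb_*\QQ_{T'}\oplus\QQ_C\to Rb_*\QQ_{C'}\to .
\]
By proper base change it pulls back to the analogous triangles on $P$ and on $U$. Push these forward to $T$. As \eqref{eq:claim} holds for $T'$, $C$ and $C'$, it holds for $T$.
\end{proof}

\subsection{The models}
\begin{proof}[Proof of Theorem \ref{mainthm}]
If $P$ is locally closed, put $U=P$ and $\ol U=\ol P$. Otherwise take $U$ from Lemma \ref{lem:constructible}, and let $\ol U$ be its closure in some $\bA\times\PP(V)$. Choose $(Y_\bullet,D_\bullet)$ as in Lemma \ref{lem:hyper}. None of these choices involves $(X,E)$. Put
\[
 G^p=G(Y_p(X),D_p(X)).
\]
This is a semi-cosimplicial commutative differential graded algebra with finitely many nonzero terms. We write $\partial^i$ for its coface maps.

The intersections of components of $D_p$ are admissible and lie over $\ol P$, whose members also have at most $m$ points in their support. The multiplicities $m_{ij}$ of the face maps do not depend on $X$. So by Section \ref{sec:gysin} and Proposition \ref{prop:smooth}, each $G^p$ is a universal space of order $\le m$, and the differentials, products, units and coface maps are universal.

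Let $M=\bigoplus_pG^p[-p]$ be the total complex, with the Alexander--Whitney product. Its structure maps are signed sums of composites of those of $G^\bullet$, so they are universal. Let $A(\Delta^p)$ be the algebra of rational polynomial forms on the $p$-simplex, and let $\wt M$ be the Thom--Whitney algebra
\[
 \wt M=\Bigl\{(\omega_p)\in\bigoplus_pA(\Delta^p)\otimes G^p\ \Bigm|\ \omega_p|_{i\text{-th face}}=\partial^i\omega_{p-1}\text{ for all }p\ge1\text{ and all }i\Bigr\}.
\]
Integration over simplices is a quasi-isomorphism $\wt M\to M$ which is multiplicative on cohomology, and the Thom--Whitney construction preserves quasi-isomorphisms \cite[\S\S2--3]{NA}.

The map $\APL(P(X))\to\APL(U(X))$ is a quasi-isomorphism. By cohomological descent, so is the map from $\APL(U(X))$ to the Thom--Whitney algebra of $\APL(Y_\bullet(X)\setminus D_\bullet(X))$. By Theorem \ref{thm:formality} the latter algebra is quasi-isomorphic to $\wt M$. This gives the ring isomorphism $H^*(M)\cong H^*(P(X))$.

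\smallskip
(iv) It remains to see that $\wt M$ is universal. Compatible polynomial forms on the faces of a simplex extend to the simplex. Choose linear maps $\sigma_p:A(\Delta^{p-1})^{\oplus(p+1)}\to A(\Delta^p)$ which perform such an extension on compatible tuples. Keep $\omega_0$, and for $p\ge1$ replace $\omega_p$ by $\omega_p-\sigma_p((\partial^i\omega_{p-1})_i)$. This defines an isomorphism
\[
 \wt M\cong\bigoplus_pA(\Delta^p,\partial\Delta^p)\otimes G^p ,
\]
where $A(\Delta^p,\partial\Delta^p)$ consists of the forms vanishing on all faces. The right hand side is a universal space of order $\le m$. The isomorphism and its inverse, computed recursively in $p$, are given by universal formulas. The transported differential, product and unit are therefore universal.

\smallskip
(iii) Absorb the Tate twists of Section \ref{sec:gysin} into the coefficient spaces. Then $M$, with its Hodge structure and differential, is the first page of the weight spectral sequence of $P(X)$. This spectral sequence degenerates at the second page \cite[\S8.1]{D1}.

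\smallskip
(i) On the projective variety $X^{[n]}$, every vector bundle becomes globally generated after a twist by a very ample line bundle. So a tautological class $\tau$ is pulled back along a morphism from $X^{[n]}$ to a product of Grassmannians $\mathbb G$. This morphism gives an augmentation $(Y_\bullet(X),D_\bullet(X))\to(\mathbb G,\emptyset)$. By the naturality in Theorem \ref{thm:formality}, the class $\tau$ is represented by the cocycle
\[
 \tau|_{Y_0(X)}\in H^*(Y_0(X))\subseteq G^0\subseteq M.
\]
This cocycle is universal by Proposition \ref{prop:smooth} (a).

\smallskip
(ii) By induction on the dimension of the support, we can write $1_Q=\sum_jn_j\,\psi_{j*}1_{R_j}$ as constructible functions on $\bA$. Here the $n_j$ are integers, and each $\psi_j:R_j\to\bA$ is an equivariant projective resolution of an irreducible closed invariant subset of $\ol Q$. The identity only involves Euler characteristics of fibres, so it also holds on $X^{[n]}$. By the functoriality of $\csm$ \cite{Mac},
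\begin{equation}
\label{eq:csm}
 \csm(Q(X))=\sum_jn_j\,\psi_{j*}\bigl(c(T_{R_j(X)})\cap[R_j(X)]\bigr),
\end{equation}
and $c(T_{R_j(X)})$ is tautological by \eqref{eq:tangent}. If $Q$ is closed, then similarly $[Q(X)]$ is the sum of the push-forwards of the classes $[R(X)]$, where $R$ runs through resolutions of the components of $Q$.

It therefore suffices to treat the linear form $a\mapsto\int_{R(X)}\theta\,a$, where $R$ is connected, admissible and lies over $P$, and $\theta$ is tautological. Let $R'$ be an admissible resolution of a component of $R\times_PY_0$ which surjects onto $R$. Let $\eta$ be the first Chern class of an equivariant line bundle on $R'$ which is ample relative to $\bA$. If the general fibre of $R'\to R$ has dimension $e$ and $\eta$-degree $\mu>0$, the projection formula gives
\[
 \int_{R(X)}\theta\,a=\frac1\mu\int_{R'(X)}\eta^e\,\theta\,a .
\]
Since $P$ is closed, $D_\bullet$ is empty. By Theorem \ref{thm:formality}, pullback from $P(X)$ to $Y_0(X)$ is then induced by the projection $M\to G^0=H^*(Y_0(X))$. The right hand side is obtained from this projection by pulling back to $R'(X)$, multiplying by a tautological class and integrating. These maps are universal by Proposition \ref{prop:smooth}.
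\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:numbers}]
Apply \eqref{eq:csm}, and the corresponding expression for the fundamental class, with $Q=P$. Each number in question becomes a fixed linear combination of integrals of tautological classes over varieties $R(X)$, with $R$ admissible and lying over $\ol P$. The last assertion of Proposition \ref{prop:smooth} applies to these.
\end{proof}

\section{Proof of Lemma \ref{lem:family}}
\label{sec:family}

\subsection{Defining the family}
Put $N=(nd+1)(d+r)$. Let $\Pi$ be the variety of pairs $(p,p')$ of idempotent endomorphisms of $\CC^{2N}$, of ranks $N-d$ and $r$. Their images define vector bundles $\cQ$ and $\cE$. The variety $\Pi$ is smooth and affine, and is an affine space bundle over $\Gr(N-d,2N)\times\Gr(r,2N)$. Put
\[
 \Omega=\CC^N\times\Pi,\qquad\cV=\cQ\oplus T_\Pi .
\]
Then $\cV$ is a vector bundle on $\Omega$ of rank $\dim\Omega-d$.

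Choose a finite-dimensional subspace $S\subset H^0(\Omega,\cV)$ which surjects onto $\bigoplus_i\cV/\fm_{y_i}^{2n}\cV$ for every set of at most $n$ distinct points $y_i$. For instance, embed $\Omega$ in an affine space and multiply a finite set of generators of $\cV$ by all polynomials up to a large degree. Define
\[
 \cX=\{(s,y)\in S\times\Omega\mid s(y)=0\text{ and }d_ys:T_y\Omega\to\cV_y\text{ is surjective}\}.
\]
This is smooth of relative dimension $d$ over $S$, with $T_{\cX/S}=\ker d_ys$. We pull $\cE$ back to $\cX$.

\subsection{Proof of (a)}
Let $\cR\to\Omega$ be the bundle of surjections $T_y\Omega\to\cV_y$. By the choice of $S$, taking derivatives makes $F_k$ an affine space bundle over the open subset of $\cR^k$ where the $k$ points of $\Omega$ are distinct. The complement of this subset has codimension at least $N\ge nd+1$. Removing it changes neither the fundamental group nor the cohomology in degrees $\le2nd$. It therefore suffices to show that $\cR$ is connected and simply connected, and that in degrees $\le2nd$ its cohomology is generated by the Chern classes of $\cE$ and of the kernel of the universal surjection.

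Let $\cR_0\subset\cR$ consist of the surjections $\sigma\oplus\mathrm{id}_{T_\Pi}$, where $\sigma:\CC^N\to\cQ$. On fibres over $\Omega$, the inclusion is equivalent to
\[
 U(N)/U(d)\to U(N+\dim\Pi)/U(d).
\]
This map is $2N$-connected, and hence so is $\cR_0\to\cR$.

The variety $\cR_0$ is homotopy equivalent to the product of $\Gr(r,2N)$ with the variety of linear maps $\CC^N\to\CC^{2N}$ of rank $N-d$. Taking kernels makes the latter a bundle over $\Gr(d,N)$. Its fibre is the space of injections $\CC^{N-d}\to\CC^{2N}$, which is $2N$-connected. The required properties of $\cR$ now follow from those of $\Gr(d,N)\times\Gr(r,2N)$.

\subsection{Proof of (b)}
We first map $\Theta_2$ to $\Omega$, and then find equations for its image.

Any finite subset of $X$ has a Zariski open neighbourhood $O$ with a frame of $E|_O$ and an \'etale map $O\to\CC^d$ which is injective on that subset. The cycles whose support lies in $O$ and maps injectively to $\CC^d$ form an open subset of $X^{(n)}$, because the complement of the diagonal in $O\times_{\CC^d}O$ is closed. Such an open subset can be made to contain any given finite set of cycles. Choose these subsets successively, so that each meets every component of the complement of the previous ones. Then $nd+1$ of them, say $U_0,\ldots,U_{nd}$, cover $X^{(n)}$.

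As $J$ is affine, there are functions $\chi_0,\ldots,\chi_{nd}$ on $J$ with no common zero, such that $\chi_l$ vanishes outside the preimage of $U_l$. The $d$ coordinates and the $r$ frame vectors belonging to $U_l$ pull back to the open subset $\{\chi_l\ne0\}$ of the affine scheme $\Theta_3$. After multiplication by a power of $\chi_l$ they extend to $\Theta_3$, and by averaging we make the extensions $\fS_n$-invariant. Collecting them for all $l$ and adding zeros, we get invariant maps
\[
 z:\Theta_3\to\CC^N,\qquad\cO_{\Theta_3}^{2N}\to E|_{\Theta_3}.
\]
The second map is surjective. The morphism $\Theta_3\to\wt J\times\CC^N$ is finite and is a closed embedding on each fibre over $\wt J$, so it is a closed embedding.

On $\Theta_2$, the differential of $z$ along $X$ makes $T_X$ a subbundle of $\cO^N$. Since $\Theta_2$ is affine, this inclusion and the surjection onto $E$ both split, and we may average the splittings. We obtain an invariant idempotent $p$ of $\cO^N$ with kernel $T_X$, and an invariant idempotent $p'$ of $\cO^{2N}$ with image $E$. Extend $p$ by zero to $\cO^{2N}$, and put
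\[
 \iota_0=(z,p,p'):\Theta_2\to\Omega .
\]
Then $\iota_0^*\cE\cong E$. The image of $\iota_0$ lies in the smooth subvariety $\Omega_0\subset\Omega$ where $p$ is the extension by zero of an endomorphism of $\CC^N$. Along $\Omega_0$ we have $\cQ\subset\CC^N$, and so $\cV\subset T_\Omega$. By the choice of $p$, this subbundle is complementary to $d\iota_0(T_X)$.

We now look for $s\in S\otimes\cO(\wt J)$ such that
\begin{enumerate}
\item[(1)] $s$ pulls back to zero on $\Theta_2$;
\item[(2)] along each section $\iota_0\circ x_i$, the derivative of $s$ in the direction of $\Omega$ restricts to the identity on $\cV$.
\end{enumerate}
The solutions of (1) form a finite $\cO(\wt J)$-module, and (2) asks that a given element of another finite module lie in its image. By faithful flatness, it is enough to find a solution over the analytic local ring of each point $u\in\wt J$.

Near the finitely many points of $\Theta_2$ over $u$, extend $\iota_0$ to a holomorphic map from an open subset of $\wt J\times X$ to $\Omega_0$. After shrinking, this embeds the open subset as a submanifold of $\wt J\times\Omega$, whose normal bundle is identified with $\cV$. So there is a germ of a holomorphic section of $\cV$ which vanishes on this submanifold and has the identity as its normal derivative. This germ satisfies (1) and (2).

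Let $\cI$ be the product of the ideals of the sections $\iota_0\circ x_i$ in $\wt J\times\Omega$. Conditions (1) and (2) depend only on the class of a section modulo $\cI^2$. By the choice of $S$ and Nakayama's lemma, $S\otimes\cO_{\wt J}$ surjects onto the finite $\cO_{\wt J}$-module $\cV/\cI^2\cV$. We may thus replace the germ by an element of $S\otimes\cO^{\mathrm{an}}_{\wt J,u}$, and so $s$ exists.

The set of solutions is an affine space stable under $\fS_n$, so we may take $s$ invariant. View it as a morphism $\wt J\to S$. By (1) and (2), the map $\iota=(s,\iota_0)$ sends $\Theta_2$ into $\cX$. It is a closed embedding relative to $\wt J$ because $z$ is. This proves Lemma \ref{lem:family}, and completes the proof of Theorem \ref{mainthm}. \qed

\section{Hypersurfaces of large degree}
\label{sec:hypersurfaces}

\begin{proof}[Proof of Proposition \ref{prop:hypersurfaces}]
Take $r=0$. Let $h=c_1(L)$ and $R=H^*(T)/\mathrm{Ann}(h)$. By the Lefschetz theorems there is an orthogonal decomposition
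\[
 H^*(X_e)=R\oplus W_e ,
\]
where $W_e$ is the kernel of the Gysin map to $H^*(T)$ and is concentrated in degree $d$. By the projection formula, $W_e$ is annihilated by the classes of positive degree in $R$. For $w,w'\in W_e$ and $a\in R$ we have
\[
 ww'=\frac{\langle w,w'\rangle\,h^d}{e\int_Th^{d+1}},\qquad\int_{X_e}a=e\int_Tha,\qquad c(T_{X_e})=\frac{c(T_T)}{1+eh}.
\]

A \emph{Brauer diagram} is a map between tensor powers of $W_e$ built from permutations, the intersection form and its inverse. The formulas above show that, after fixing a basis of $R$, every operation is a matrix of linear combinations of Brauer diagrams with coefficients in $\QQ(e)$. The same is then true, degree by degree, for the averaging projector defining $M$ and for the differential of $M$. The Betti numbers of $P(X_e)$ are sums and differences of the ranks of these matrices.

A closed loop in a Brauer diagram has the value
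\[
 t=(-1)^d\dim W_e=\chi(X_e)-\sum_i(-1)^i\dim R^i ,
\]
which is a polynomial in $e$ of degree $d+1$. As an element of the field $\QQ(e)$ it is not an integer. Hence the additive idempotent completion of the category of Brauer diagrams over $\QQ(e)$, with parameter $t$, is semisimple abelian \cite[\S9]{D2}. For each of our matrices $\phi$ there is thus a matrix $\sigma$ of the same kind with $\phi\sigma\phi=\phi$.

This identity specialises to all large integers $e$. There $\sigma\phi$ is an idempotent with the same rank as $\phi$, so this rank is the trace of $\sigma\phi$. The trace of a Brauer diagram is a power of $t$, up to a sign independent of $e$. So for $e\gg0$ each Betti number is a rational function of $e$. A rational function with integer values at all large integers is a polynomial. Its degree is at most $m(d+1)$, since $\dim M=O(e^{m(d+1)})$.
\end{proof}

{\footnotesize
\begin{thebibliography}{HJNTY}

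\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Be]{Be} G.~B\'erczi, \emph{Tautological integrals on Hilbert scheme of points I}, arXiv:2303.14807.

\bibitem[Ch]{Ch} J.~Cheah, \emph{On the cohomology of Hilbert schemes of points}, J. Algebraic Geom. 5 (1996).

\bibitem[CH]{CH} J.~Cirici and G.~Horel, \emph{Mixed Hodge structures and formality of symmetric monoidal functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020); arXiv:1703.06816.

\bibitem[CG]{CG} K.~Costello and I.~Grojnowski, \emph{Hilbert schemes, Hecke algebras and the Calogero--Sutherland system}, arXiv:math/0310189.

\bibitem[D1]{D1} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[D2]{D2} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007.

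\bibitem[EGL]{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001).

\bibitem[FG]{FG} B.~Fantechi and L.~G\"ottsche, \emph{The cohomology ring of the Hilbert scheme of 3 points on a smooth projective variety}, J. Reine Angew. Math. 439 (1993).

\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem[GS]{GS} L.~G\"ottsche and W.~Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993).

\bibitem[Gr]{Gri} J.~Grivaux, \emph{Topological properties of Hilbert schemes of almost-complex four-manifolds II}, Geom. Topol. 15 (2011).

\bibitem[GNPP]{GNPP} F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza and F.~Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. 1335, Springer, 1988.

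\bibitem[HJNTY]{HJNTY} M.~Hoyois, J.~Jelisiejew, D.~Nardin, B.~Totaro and M.~Yakerson, \emph{The Hilbert scheme of infinite affine space and algebraic K-theory}, arXiv:2002.11439.

\bibitem[Hu]{Hu} X.~Hu, \emph{An inclusion-exclusion principle for tautological sheaves on Hilbert schemes of points}, arXiv:2101.05179.

\bibitem[J]{J} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en K-th\'eorie alg\'ebrique}, in: Lecture Notes in Math. 341, Springer, 1973.

\bibitem[K]{K} I.~Kriz, \emph{On the rational homotopy type of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem[LS]{LS} M.~Lehn and C.~Sorger, \emph{The cup product of Hilbert schemes for K3 surfaces}, Invent. Math. 152 (2003).

\bibitem[Li]{Li} J.~Li, \emph{Zero dimensional Donaldson--Thomas invariants of threefolds}, Geom. Topol. 10 (2006).

\bibitem[LQW]{LQW} W.-P.~Li, Z.~Qin and W.~Wang, \emph{Stability of the cohomology rings of Hilbert schemes of points on surfaces}, J. Reine Angew. Math. 554 (2003).

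\bibitem[Mac]{Mac} R.~MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974).

\bibitem[Mo]{Mo} J.~Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES 48 (1978).

\bibitem[NA]{NA} V.~Navarro Aznar, \emph{Sur la th\'eorie de Hodge--Deligne}, Invent. Math. 90 (1987).

\bibitem[Ne]{Ne} D.~Nesterov, \emph{Hilbert schemes of points and Fulton--MacPherson compactifications}, arXiv:2501.08269.

\bibitem[O]{O} T.~Ohmoto, \emph{Universal polynomials for multi-singularity loci of maps}, arXiv:2406.12166.

\bibitem[P]{P} B.~Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. 10 (2008).

\bibitem[R]{R} J.~V.~Rennemo, \emph{Universal polynomials for tautological integrals on Hilbert schemes}, Geom. Topol. 21 (2017), 253--314; arXiv:1205.1851.

\bibitem[S]{S} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

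\bibitem[T]{T} B.~Totaro, \emph{Configuration spaces of algebraic varieties}, Topology 35 (1996).

\bibitem[V]{V} C.~Voisin, \emph{Universally defined cycles I}, arXiv:2408.06893.

\end{thebibliography}
}
\end{document}
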